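\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\La}{(-\Delta)^\alpha}

\begin{document}

\title[Isolated singularities of fractional equations]{A short proof of the classification of isolated singularities for fractional semi-linear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Chen and Quaas proved that a nonnegative classical solution of
\[
\La u=u^p\ \ \text{in }\Omega\setminus\{0\},\qquad u=0\ \ \text{in }\R^N\setminus\Omega
\]
satisfies $\La u=u^p+k\delta_0$ in $\Omega$ for some $k\ge0$. They showed that $k=0$ if $p\ge\frac N{N-2\alpha}$, and that for smaller $p>1$ the solution is either regular at the origin or asymptotic to $k$ times the fundamental solution. We give a short proof of this theorem. One family of test functions yields the integrability of $u^p$, the form of the singular term and its sign. One pointwise inequality yields both the removability and the asymptotics. The proof uses no Green function, no structure theorem for distributions and no $L^q$ bootstrap.
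\end{quote}

\section{Introduction}

The aim of this note is to give a simple proof of the classification, due to Chen and Quaas \cite{CQ}, of the nonnegative solutions of
\begin{equation}\label{eq}
\begin{aligned}
\La u&=u^p &&\text{in}\quad \Omega\setminus\{0\},\\
u&=0 &&\text{in}\quad \R^N\setminus\Omega .
\end{aligned}
\end{equation}
Throughout, $p>1$, $\alpha\in(0,1)$, $N\ge2$, and $\Omega\subset\R^N$ is a bounded open set with $0\in\Omega$. The operator is
\[
\La u(x)=c_{N,\alpha}\lim_{\rho\to0^+}\int_{|z-x|>\rho}\frac{u(x)-u(z)}{|x-z|^{N+2\alpha}}\,dz
\]
with the usual normalization, and its fundamental solution is
\[
\Phi(x)=\kappa_{N,\alpha}|x|^{2\alpha-N},\qquad \kappa_{N,\alpha}>0 .
\]
A \emph{classical solution} of \eqref{eq} is a function $u\in L^1(\R^N)\cap C(\R^N\setminus\{0\})$ that is locally of class $C^{2\alpha+\beta}$ in $\Omega\setminus\{0\}$, for some $\beta>0$, and satisfies \eqref{eq} pointwise. Integrability is needed for $\La u$ to be defined. The H\"older condition may be dropped; see Remark \ref{rem}.

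For $\alpha=1$ and $1<p<\frac N{N-2}$, the singularities were classified by Lions \cite{L}. The underlying linear result, that the only singular term which can appear in the equation is a nonnegative Dirac mass, is the theorem of Brezis and Lions \cite{BL}. Larger exponents were treated in \cite{A,GS,CGS}.

For $\alpha\in(0,1)$, Chen and Quaas \cite{CQ} first obtain $u\in L^p$ by comparison. They then expand $\La u-u^p$ in derivatives of $\delta_0$ by Schwartz's theorem, and remove the derivatives by scaling and by an $L^q$ bootstrap for the Green operator. Two more bootstraps give the behavior at the origin. The linear part of their argument is now covered by the B\^ocher theorems of Li, Wu and Xu \cite{LWX} and of Li, Liu, Wu and Xu \cite{LLWX}. In \cite{LLWX}, the finiteness of the mass, the reduction to a Dirac mass plus a dipole, the vanishing of the dipole and the sign of the Dirac mass are four separate steps. Klimsiak \cite{K} has given an approach through probabilistic potential theory. Recently Li, Shen and Xie \cite{LSX} extended \cite{LLWX}, which they use as an input, to nonlinearities of either sign, and obtained pointwise asymptotics from a three-point inequality for $\Phi$. The exponent $p=\frac N{N-2\alpha}$ is studied in detail by L\"u and Xu \cite{LX}.

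The result we prove is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CQ}}]\label{main}
Let $p>1$ and let $u\ge0$ be a classical solution of \eqref{eq}. Then $u\in L^p(\Omega)$, and for some $k\ge0$,
\begin{equation}\label{weak}
\int_\Omega\big[u\La\xi-u^p\xi\big]\,dx=k\,\xi(0)\qquad\text{for all }\xi\in C_c^\infty(\Omega).
\end{equation}
Moreover:

$(i)$ If $p\ge\frac N{N-2\alpha}$, then $k=0$.

$(ii)$ Let $p<\frac N{N-2\alpha}$. If $k=0$, then $u$ extends to a classical solution of $\La u=u^p$ in all of $\Omega$. If $k>0$, then
\begin{equation}\label{lim}
\lim_{x\to0}u(x)|x|^{N-2\alpha}=\kappa_{N,\alpha}\,k .
\end{equation}
\end{theorem}

In \cite{CQ} the constant $\kappa_{N,\alpha}$ is also written $c_{N,\alpha}$, and $\partial\Omega$ is assumed to be $C^2$, which we do not need. The existence and multiplicity theorem of \cite{CQ} is a separate result and is not considered here.

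Our proof has two ideas. The first is to test the equation with a smooth version of $(\xi-\e\Phi)_+$, where $\xi\ge0$ is an \emph{arbitrary} test function. Convexity and Fatou's lemma then show directly that $\La u-u^p$ is a nonnegative distribution in $\Omega$, so derivatives of $\delta_0$ never arise. Convex functions of the fundamental solution were used as cut-offs in \cite{BL}, and a truncated power of $|x|$ multiplied by a bump function is used in \cite{LLWX}. Placing $\xi$ inside the convex function avoids the nonlocal product rule and gives the sign. The convexity inequality itself is that of Kato and of C\'ordoba and C\'ordoba \cite{CC}.

The second idea is to prove, for $p<\frac N{N-2\alpha}$, that
\[
\Phi*u^p\le\e\,(k\Phi+\Phi*u^p)+C_\e\qquad\text{for every }\e>0,
\]
and to absorb $\e\,\Phi*u^p$ into the left side at each point. This is a variant of the known subcritical estimate $\mathbb G[\mathbb G[\nu]^p]\le C\,\mathbb G[\nu]$ for Green potentials of a measure datum $\nu$; see \cite{BY,BN}. We apply the argument behind that estimate to the whole right-hand side $u^p+k\delta_0$, and make the constant small at the cost of an additive term.

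Section 2 contains the standard facts we use and the proof that $u$ is a supersolution across the origin. In Section 3 we identify the Dirac mass, prove the pointwise inequality and deduce Theorem \ref{main}.

\section{Preliminary results}

From now on $u$ is as in Theorem \ref{main}, and $B_r$ is the open ball of radius $r$ about the origin. Note that $u$ is bounded outside each $B_r$. Constants $C$ may depend on $u$ and may change from line to line. We quote two standard properties of Riesz potentials. For the first see \cite[Chapter I]{La}, and for the second see \cite[Propositions 2.8 and 2.9]{S}.

\begin{itemize}
\item[(R1)] $\La\Phi(x)=0$ for $x\ne0$, and $\La(\Phi*\varphi)=\varphi$ for $\varphi\in C_c^\infty(\R^N)$.
\item[(R2)] Let $f$ be bounded with compact support, and let $\beta>0$ be sufficiently small. Then $\Phi*f$ is bounded and of class $C^\beta$. If $f$ is $C^\beta$ near a point, then $\Phi*f$ is $C^{2\alpha+\beta}$ near that point.
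\end{itemize}
The local statement in (R2) follows from the global one by a cut-off, because a potential is smooth off the support of its density.

Away from the origin, the equation holds in the weak form
\begin{equation}\label{off}
\int_\Omega u\La\xi\,dx=\int_\Omega u^p\xi\,dx\qquad\text{for all }\xi\in C_c^\infty(\Omega\setminus\{0\}).
\end{equation}
Indeed, the operator with its kernel restricted to $|x-z|>\rho$ is symmetric by Fubini's theorem. As $\rho\to0$, it converges uniformly on $\R^N$ when applied to $\xi$, and uniformly on $\operatorname{supp}\xi$ when applied to $u$.

\begin{remark}\label{rem}
The H\"older condition on $u$ is used only to obtain \eqref{off}, and \eqref{off} remains true if the principal value merely exists at each point. To see this, work in a ball $B\Subset\Omega\setminus\{0\}$. Cutting $u$ off near the origin makes it bounded, and changes $\La u$ in $B$ by the same smooth function in the pointwise and distributional senses. A continuous pointwise solution is a viscosity solution, as one sees by comparing integrands at a touching point. Finally, a bounded viscosity solution of $\La w=f$ in $B$, with $f\in C(B)$, is a distributional solution \cite[Lemma 4.5]{F}.
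\end{remark}

\begin{proposition}\label{super}
We have $u\in L^p(\Omega)$, and
\begin{equation}\label{ineq}
\int_\Omega u^p\xi\,dx\le\int_\Omega u\La\xi\,dx\qquad\text{for all }\ 0\le\xi\in C_c^\infty(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth convex function $\theta$ on $\R$ with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[1,\infty)$. Then $0\le\theta'\le1$ and $(t-1)_+\le\theta(t)\le t_+$. For $\e>0$ put
\[
g_\e=\frac{\xi}{\e}-\Phi,\qquad \xi_\e=\e\,\theta(g_\e).
\]
Since $g_\e<0$ near the origin and wherever $\xi=0$, we have $\xi_\e\in C_c^\infty(\Omega\setminus\{0\})$. Also $(\xi-\e\Phi-\e)_+\le\xi_\e\le\xi$, so $\xi_\e\to\xi$ pointwise in $\R^N\setminus\{0\}$ as $\e\to0$.

Let $x\neq0$. By convexity,
\[
\theta(g_\e(x))-\theta(g_\e(z))\le\theta'(g_\e(x))\,\big(g_\e(x)-g_\e(z)\big).
\]
Integrating against the kernel and using $\La\Phi(x)=0$, we get
\begin{equation}\label{kato}
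\La\xi_\e(x)\le\theta'(g_\e(x))\,\La\xi(x)\le M:=\|\La\xi\|_{L^\infty(\R^N)} .
\end{equation}
Moreover,
\begin{equation}\label{limsup}
\limsup_{\e\to0}\La\xi_\e(x)\le\La\xi(x).
\end{equation}
If $\xi(x)>0$, this follows from \eqref{kato}, because $\theta'(g_\e(x))=1$ for small $\e$. If $\xi(x)=0$, then
\[
\La\xi_\e(x)=-c_{N,\alpha}\int_{\R^N}\frac{\xi_\e(z)}{|x-z|^{N+2\alpha}}\,dz,
\]
the same formula holds for $\xi$, and \eqref{limsup} is Fatou's lemma.

Now use $\xi_\e$ in \eqref{off}. The integrands $u^p\xi_\e$ are nonnegative, and the integrands $u\La\xi_\e$ are bounded above by $Mu\in L^1(\Omega)$. Fatou's lemma on each side, together with $u\ge0$ and \eqref{limsup}, gives
\[
\int_\Omega u^p\xi\,dx\le\limsup_{\e\to0}\int_\Omega u\La\xi_\e\,dx\le\int_\Omega u\La\xi\,dx<\infty .
\]
This is \eqref{ineq}. Taking $\xi=1$ near the origin shows that $u\in L^p(\Omega)$.
\end{proof}

\section{Isolated singularities}

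\begin{proposition}\label{dirac}
There is $k\ge0$ such that \eqref{weak} holds.
\end{proposition}

\begin{proof}
Let $L(\xi)$ be the left side of \eqref{weak}. By \eqref{off}, $L(\xi)$ depends only on the values of $\xi$ near the origin. By \eqref{ineq}, $L(\xi)\ge0$ if $\xi\ge0$. Fix $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ near the origin, and set $k=L(\eta)\ge0$.

If $\xi\in C_c^\infty(\Omega)$ and $t>\xi(0)$, then $t\eta-\xi$ agrees near the origin with a nonnegative test function, so $L(\xi)\le kt$. Hence $L(\xi)\le k\xi(0)$. Replacing $\xi$ by $-\xi$ gives equality.
\end{proof}

Consider the finite nonnegative measure $\mu=u^p\,dx+k\delta_0$ on $\Omega$. Its potential is
\[
\Phi*\mu=k\Phi+v,\qquad\text{where}\quad v=\Phi*u^p\ge0 .
\]
Splitting $u^p$ into its parts inside and outside a small ball about the origin, and applying (R2) to the outer part, we see that $v$ is finite and continuous in $\R^N\setminus\{0\}$ and bounded outside each $B_r$. The next lemma is the classical parametrix argument; compare \cite[Lemma 2.3]{LX}.

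\begin{lemma}\label{rep}
There is a bounded function $h$ on $\Omega$, smooth near the origin, such that
\begin{equation}\label{dec}
u=k\Phi+v+h\qquad\text{in }\Omega\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $r>0$ with $B_{2r}\subset\Omega$, and an even function $S\in C^\infty(\R^N)$ equal to $\Phi$ outside $B_r$. Then $S$ and $T=\La S$ are even, and are bounded together with all their derivatives. For $\varphi\in C_c^\infty(B_r)$, the function $\xi=(\Phi-S)*\varphi$ belongs to $C_c^\infty(\Omega)$, and $\La\xi=\varphi-T*\varphi$ by (R1). For this $\xi$, \eqref{weak} and Fubini's theorem give
\[
\int(u-T*u)\,\varphi\,dx=\int(\Phi*\mu-S*\mu)\,\varphi\,dx .
\]
Thus $h:=u-\Phi*\mu$ coincides in $B_r\setminus\{0\}$ with the bounded smooth function $T*u-S*\mu$. Outside $B_r$, both $u$ and $\Phi*\mu$ are bounded.
\end{proof}

\begin{proposition}\label{absorb}
Let $1<p<\frac N{N-2\alpha}$. For every $\e\in(0,1)$ there is $C_\e>0$ such that
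\begin{equation}\label{key}
(1-\e)\,v\le\e k\Phi+C_\e\qquad\text{in }\Omega\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau$ with $\max\{2\alpha,(N-2\alpha)p\}<\tau<N$. By \eqref{dec}, H\"older's inequality for the finite measure $\mu$, and the boundedness of $\Omega$, we have for $y\in\Omega\setminus\{0\}$
\begin{equation}\label{holder}
u(y)^p\le C+C\Big(\int\Phi(y-z)\,d\mu(z)\Big)^p\le C+C\int|y-z|^{-\tau}\,d\mu(z).
\end{equation}
By rotation and scaling,
\[
\int_{\R^N}\Phi(x-y)\,|y-z|^{-\tau}\,dy=C|x-z|^{2\alpha-\tau},
\]
and the integral converges because $2\alpha<\tau<N$. So multiplying \eqref{holder} by $\Phi(x-y)$ and integrating over $y\in\Omega$ gives
\[
v(x)\le C+C\int|x-z|^{2\alpha-\tau}\,d\mu(z).
\]
Since $2\alpha-N<2\alpha-\tau<0$, we have $C|w|^{2\alpha-\tau}\le\e\Phi(w)+C_\e$ for all $w\ne0$. Therefore, after enlarging $C_\e$,
\[
v(x)\le\e\,(\Phi*\mu)(x)+C_\e=\e k\Phi(x)+\e v(x)+C_\e .
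\]
As $v(x)$ is finite for $x\ne0$, we may subtract $\e v(x)$ from both sides.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Propositions \ref{super} and \ref{dirac} give $u\in L^p(\Omega)$ and \eqref{weak} with $k\ge0$.

$(i)$ By \eqref{dec}, $k\Phi\le u+C$ in $\Omega\setminus\{0\}$. If $k>0$, it follows that $\Phi\in L^p(\Omega)$, which means that $p<\frac N{N-2\alpha}$.

$(ii)$ Divide \eqref{key} by $\Phi$, let $x\to0$ and then let $\e\to0$. This shows that $v/\Phi\to0$ at the origin. By \eqref{dec}, $u/\Phi\to k$, which is \eqref{lim}.

If $k=0$, then \eqref{key} shows that $v$ is bounded, and hence so is $u=v+h$. By (R2), $v$ is $C^\beta$ for small $\beta>0$. Thus $u$ extends to a $C^\beta$ function near the origin, and so does $u^p$. The second part of (R2) now shows that $u$ is $C^{2\alpha+\beta}$ near the origin. Consequently $\La u$ is defined and continuous there, and the equation $\La u=u^p$ holds at the origin by continuity. \hfill$\Box$

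\begin{thebibliography}{99}

\bibitem{A} P. Aviles, Local behavior of solutions of some elliptic equations, \emph{Comm. Math. Phys.} 108 (1987), 177--192.

\bibitem{BN} M. Bhakta and P.-T. Nguyen, On the existence and multiplicity of solutions to fractional Lane--Emden elliptic systems involving measures, arXiv:1809.07909.

\bibitem{BY} M.-F. Bidaut-V\'eron and C. Yarur, Semilinear elliptic equations and systems with measure data: existence and a priori estimates, \emph{Adv. Differential Equations} 7 (2002), 257--296.

\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for linear elliptic equations, in \emph{Mathematical Analysis and Applications, Part A}, Adv. Math. Suppl. Stud. 7A, Academic Press, 1981, 263--266.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989), 271--297.

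\bibitem{CQ} H. Chen and A. Quaas, Classification of isolated singularities of nonnegative solutions to fractional semi-linear elliptic equations and the existence results, \emph{J. Lond. Math. Soc.} (2) 97 (2018), 196--221. We refer to the version arXiv:1509.05836.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A pointwise estimate for fractionary derivatives with applications to partial differential equations, \emph{Proc. Natl. Acad. Sci. USA} 100 (2003), 15316--15317.

\bibitem{F} X. Fern\'andez-Real, Smooth approximations for fully nonlinear nonlocal elliptic equations, arXiv:2303.16093.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 34 (1981), 525--598.

\bibitem{K} T. Klimsiak, B\^ocher type theorem for elliptic equations with drift perturbed L\'evy operator, arXiv:2503.03354.

\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

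\bibitem{LLWX} C. Li, C. Liu, Z. Wu and H. Xu, Non-negative solutions to fractional Laplace equations with isolated singularity, \emph{Adv. Math.} 373 (2020), 107329. We refer to the version arXiv:1801.08232, entitled Singular solutions of linear problems with fractional Laplacian.

\bibitem{LSX} C. Li, Q. Shen and J. Xie, A sharp B\^ocher theorem for the fractional Laplacian, arXiv:2612.45044.

\bibitem{LWX} C. Li, Z. Wu and H. Xu, Maximum principles and B\^ocher type theorems, \emph{Proc. Natl. Acad. Sci. USA} 115 (2018), 6976--6979.

\bibitem{L} P.-L. Lions, Isolated singularities in semilinear problems, \emph{J. Differential Equations} 38 (1980), 441--450.

\bibitem{LX} Y. L\"u and M. Xu, Classification of isolated singularities for the Serrin-critical fractional Laplacian equation, arXiv:2612.31915.

\bibitem{S} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.

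\end{thebibliography}

\end{document}
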